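\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\hatt}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\veps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\dav}{d_{\mathrm{av}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Decay of dispersion managed solitons]{Exponential decay of dispersion managed solitons for arbitrary dispersion profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

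\begin{abstract}
For non-zero average dispersion, we prove that every weak solution of the dispersion management equation decays exponentially in real and Fourier space. No condition is imposed on the integrable dispersion profile, on the sign of the average dispersion, or on the frequency. For vanishing average dispersion the same holds whenever the nonlinearity is bounded on $L^2$. This amounts to a square root bound on the profile, and the result fails if the bound is relaxed by any unbounded factor. We also find the exact tails of solitons of small power, and show that exponential decay is the best conclusion possible in general.
\end{abstract}

\maketitle

\section{Introduction}

We study the tails of standing waves $u=e^{i\omega t}f$ of the Gabitov--Turitsyn equation $i\partial_tu=-\dav\partial_x^2u-Q(u,u,u)$, that is, of solutions of the dispersion management equation
\begin{equation}\label{eq:DM}
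 \omega f-\dav f''=Q(f,f,f)\quad\text{on }\R .
\end{equation}
With $T_r=e^{ir\partial_x^2}$, the nonlinearity is
\[
 Q=\int Q_r\,\mu(dr),\qquad Q_r(f_1,f_2,f_3)=T_{-r}\big[T_rf_1\,\ol{T_rf_2}\,T_rf_3\big].
\]
The probability measure $\mu$ comes from a \emph{dispersion profile}, by which we mean any real, locally integrable, $L$-periodic function $d_0$ of mean zero:
\[
 D(s)=\int_0^sd_0,\qquad \mu(B)=\frac1L\big|\{s\in[0,L]:D(s)\in B\}\big| .
\]
It is supported in $[-\rho,\rho]$, where $\rho=\max|D|$.

The equation arises in fiber optics. If the dispersion along a cable is $\veps^{-1}d_0(t/\veps)+\dav$, then averaging the cubic Schr\"odinger equation over the fast oscillation gives the Gabitov--Turitsyn equation \cite{GT,AB,ZGJT}. Solutions of \eqref{eq:DM} describe the pulses that carry the signal, and their tails govern the interaction of neighboring pulses.

Put
\[
 \calQ(g,f_1,f_2,f_3)=\iint\ol{T_rg}\;T_rf_1\,\ol{T_rf_2}\;T_rf_3\,dx\,\mu(dr),
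\]
and write $Q(f)$ and $\calQ(f)$ when all entries equal $f$. A \emph{weak solution} of \eqref{eq:DM} is a function $f\in L^2$ with $\calQ(f)<\infty$ and $\la\omega g-\dav g'',f\ra=\calQ(g,f,f,f)$ for all Schwartz functions $g$. The condition $\calQ(f)<\infty$ is automatic for $f\in H^1$.

Ground states exist for $\dav\ge0$ under mild conditions on $d_0$, see \cite{ZGJT,HL12,CHL}. Less is known about their decay. For the two-step profile $d_0=\id_{[0,1)}-\id_{[1,2)}$, Lushnikov \cite{Lu04} predicted oscillating tails with an exponential envelope. For this profile and $\dav=0$, Hundertmark and Lee \cite{HL09} showed that solutions are Schwartz functions, which extends to measures $\mu$ with a density in $L^4$ \cite{HL12}. Erdo\u{g}an, Hundertmark and Lee \cite{EHL} proved exponential decay of $f$ and $\hatt f$, again for the two-step profile and $\dav=0$. The work closest to ours is that of Green and Hundertmark \cite{GH}. They obtained exponential decay of $f$ and $\hatt f$ when $\dav\ge0$, $\omega>0$, and $d_0$ is piecewise $W^{1,1}$ and bounded away from zero. As far as we know this is still the most general result on the line; for the torus see \cite{HHMV}.

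The hypotheses of \cite{GH} exclude every continuous profile, since $d_0$ has mean zero. In particular they exclude sinusoidal modulation. They also exclude negative average dispersion, where pulses are observed numerically, see the discussion in \cite{Lu00}, and where the frequency is embedded in the continuous spectrum. We remove all these hypotheses when $\dav\ne0$. For $\dav=0$ we replace them by the following one.

\begin{ass}[Square root bound]\label{ass}
There is a constant $C$ with $\mu(I)\le C|I|^{1/2}$ for all intervals $I$.
\end{ass}

\begin{rem}
By Lemma \ref{lem:bounded}, this holds if and only if $\calQ$ is bounded on $L^2$. So it says exactly that \eqref{eq:DM} with $\dav=0$ is an equation on its energy space. Some assumption is needed: if $d_0\equiv0$, $\dav=0$ and $\omega=1$, the indicator function of any set of finite measure is a solution.
\end{rem}

Our main result is the following.

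\begin{thm}[Exponential decay]\label{thm:main}
Let $d_0$ be any dispersion profile, let $\omega,\dav\in\R$, and let $f$ be a weak solution of \eqref{eq:DM}. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\dav\ne0$;
\item[(ii)] $\dav=0$ and Assumption \ref{ass} is satisfied;
\item[(iii)] $\dav=0$, $f\in H^1$, and $\mu$ has no atoms, as is the case when $d_0\ne0$ almost everywhere.
\end{enumerate}
Then there are $c,C>0$ such that
\[
 |f(x)|\le Ce^{-c|x|}\quad\text{and}\quad|\hatt f(k)|\le Ce^{-c|k|}\qquad\text{for all }x,k\in\R .
\]
\end{thm}

The next consequence covers the profiles of \cite{GH} and all $C^1$ profiles with simple zeros.

\begin{cor}
Suppose that $d_0$ changes sign finitely often in $[0,L]$ and that $|\{s\in[0,L]:|d_0(s)|<t\}|\le Mt$ for some $M$ and all $t>0$. Then for all real $\omega$ and $\dav$, every weak solution and its Fourier transform decay exponentially and extend holomorphically to a strip around $\R$.
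\end{cor}

\begin{proof}
Let $E$ be the part of $D^{-1}(I)$ in one interval of monotonicity of $D$. Then $|I|\ge\int_E|d_0|\ge t(|E|-Mt)$ for all $t>0$, so $|E|^2\le4M|I|$. Thus Assumption \ref{ass} holds and Theorem \ref{thm:main} applies. Holomorphy follows by Fourier inversion.
\end{proof}

We turn to the rates of decay,
\[
 \alpha=\sup\{a\ge0:e^{a|x|}f\in L^2\},\qquad\beta=\sup\{b\ge0:e^{b|k|}\hatt f\in L^2\}.
\]
Put $\kappa=\sqrt{\omega/\dav}$ if $\omega,\dav>0$, and $\kappa=\infty$ otherwise. When $\omega,\dav>0$, dropping the nonlinearity in \eqref{eq:DM} suggests $\alpha=\kappa$. For the lattice version of the equation, the decay rate suggested in this way is proved as a lower bound in \cite{CHL2}. Below, $\|\cdot\|$ is the $L^2$ norm.

\begin{thm}[Decay rates]\label{thm:rates}
Let $f\ne0$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item[a)] One has $\alpha\ge\min\{\kappa,\beta/(2\rho)\}$.
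\item[b)] If $\omega,\dav>0$, then $\beta>\dav/(8\|f\|^2)$. If moreover $8\sqrt\rho\,\|f\|^2\le\dav$, then both limits $\lim_{x\to\pm\infty}e^{\kappa|x|}f(x)$ exist and are non-zero. In particular $\alpha=\kappa$.
\end{enumerate}
\end{thm}

It is natural to ask whether Assumption \ref{ass} can be weakened, whether the decay is in fact faster than exponential, and whether $\alpha\ge\kappa$ always holds. The last theorem addresses these questions.

\begin{thm}[Optimality]\label{thm:examples}\leavevmode
\begin{enumerate}
\item[a)] Let $\vartheta:(0,\infty)\to[1,\infty)$ be non-increasing with $\vartheta(0+)=\infty$. There is a bounded, piecewise $W^{1,1}$ profile with two zeros per period and $\mu(I)\le C|I|^{1/2}\vartheta(|I|)$, for which \eqref{eq:DM} with $\dav=0$ and some $\omega>0$ has a weak solution satisfying $|x|^sf\notin L^2$ and $|k|^s\hatt f\notin L^2$ for all $s>0$.
\item[b)] There is a bounded, piecewise $W^{1,1}$ profile obeying Assumption \ref{ass} which has, for every $\dav\ge0$, a ground state with $\|f\|=1$ and $\alpha,\beta<\infty$. As $\dav\downarrow0$, both $\alpha$ and $\beta$ stay bounded, whereas $\kappa\to\infty$.
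\item[c)] There is a profile obeying Assumption \ref{ass} for which every weak solution has $\beta=\infty$ and $\alpha\ge\kappa$.
\end{enumerate}
\end{thm}

By b), neither exponential bound in Theorem \ref{thm:main} can be replaced by a super-exponential one. By c), the rates are not finite for all profiles. We do not decide whether they are finite for the two-step profile at $\dav=0$, and we do not address the existence of solutions for $\dav<0$ or $\omega\le0$.

The proofs in \cite{EHL,GH} replace the integral kernel of $\calQ$ by its modulus. This requires bounds for oscillatory integrals, and hence the conditions on $d_0$. Our proof of Theorem \ref{thm:main} needs no such bounds. For $\dav=0$ we combine Galilei invariance with the analytic inverse function theorem. The idea of deriving analyticity from a symmetry in this way is known for parabolic equations as Angenent's parameter trick \cite{An}. For $\dav\ne0$ the decay of $\hatt f$ follows from a continuity argument with bounded weights, in the spirit of \cite{EHL,GH}; see also \cite{BL}. It makes $T_r$ act locally up to exponentially small errors, and a local momentum identity then gives the decay of $f$ even at embedded frequencies.

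Section \ref{sec:Q} collects the properties of $\calQ$ that we need. Theorem \ref{thm:main} is proved in Section \ref{sec:decay} and Theorem \ref{thm:rates} in Section \ref{sec:rates}. Section \ref{sec:examples} contains parts b) and c) of Theorem \ref{thm:examples}. The construction for part a) is in the appendix.

\section{A-priori properties of $\calQ$}\label{sec:Q}

We use $\la g,f\ra=\int\ol gf$ and $\hatt f(k)=(2\pi)^{-1/2}\int e^{-ikx}f(x)\,dx$. The normalized Hermite functions are $e_0=\pi^{-1/4}e^{-x^2/2},e_1,e_2,\dots$. The symbol $\lesssim$ denotes an inequality up to a constant factor. For a positive Borel measure $\nu$ on $\R$ let $[\nu]=\sup_I|I|^{-1/2}\nu(I)$, the supremum being over intervals.

The upper bound in the first lemma is a Strichartz inequality with a measure in time. Such inequalities are studied in much greater generality in \cite{LLR}.

\begin{lem}\label{lem:bounded}
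With absolute constants,
\[
 [\nu]\lesssim\sup_{\|f\|=1}\int\|T_rf\|_4^4\,\nu(dr)\lesssim[\nu].
\]
\end{lem}

\begin{proof}
A normalized Gaussian that focuses to width $|I|^{1/2}$ at the midpoint of $I$ has $\|T_rf\|_4^4\gtrsim|I|^{-1/2}$ for $r\in I$. This gives the lower bound. For the upper bound we use the $TT^*$ argument and the dispersive estimate $\|T_r\|_{4/3\to4}\lesssim|r|^{-1/4}$. It then suffices to show that the kernel $|r-s|^{-1/4}$ maps $L^{4/3}(\nu)$ to $L^4(\nu)$ with norm $\lesssim[\nu]^{1/2}$. Since $\nu\{s:|r-s|^{-1/4}>t\}\le\sqrt2\,[\nu]t^{-2}$, the kernel is bounded in weak $L^2(\nu)$ in each variable, uniformly in the other. The claim is therefore the weak-type Young inequality \cite[Theorem 6.36]{Fo}, with $\frac34+\frac12=1+\frac14$.
\end{proof}

By H\"older's inequality and duality, $Q$ is bounded from $(L^2)^3$ to $L^2$ under Assumption \ref{ass}. It is always bounded from $(H^n)^3$ to $H^n$ for $n\ge1$, because $H^n$ is an algebra on which $T_r$ is unitary.

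A weak solution satisfies $|\calQ(g,f,f,f)|\le\calQ(g)^{1/4}\calQ(f)^{3/4}\lesssim\|g\|_{H^1}$. If $\dav\ne0$, this gives $f\in H^1$, and then $f\in H^n$ for all $n$ by \eqref{eq:DM}. In all three cases of Theorem \ref{thm:main}, equation \eqref{eq:DM} thus holds in $L^2$. Pairing it with $f\ne0$ gives
\begin{equation}\label{eq:test}
 \omega\|f\|^2+\dav\|f'\|^2=\calQ(f)>0,
\end{equation}
where the second term is absent if $\dav=0$.

\begin{lem}\label{lem:compact}
Let $X=L^2$ and suppose Assumption \ref{ass}, or let $X=H^1$ and suppose that $\mu$ has no atoms. For $f\in X$, the real-linear operator $Q'(f)h=2Q(h,f,f)+Q(f,h,f)$ is compact on $X$.
\end{lem}

\begin{proof}
In both cases $\mu$ has no atoms. By density we may take $f$ in the Schwartz class. By the Leibniz rule it is then enough to show that $Q$ is compact on $L^2$ in any one entry when the other two are fixed Schwartz functions. Let that entry tend weakly to zero in $L^2$. The resulting sequence is $\int T_{-r}(V_rw_{n,r})\,\mu(dr)$, where the $V_r$ are uniformly bounded Schwartz functions, and the $w_{n,r}$ are uniformly bounded in $L^2$ and tend weakly to zero for each $r$. Its squared norm is
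\[
 \iint\la w_{n,r},\ol{V_r}\,T_{r-s}V_s\,w_{n,s}\ra\,\mu(dr)\mu(ds).
\]
For $r\ne s$ the kernel of $T_{r-s}$ is bounded, so $\ol{V_r}\,T_{r-s}V_s$ is Hilbert--Schmidt and the integrand tends to zero. The diagonal is a null set for $\mu\otimes\mu$. Dominated convergence finishes the proof.
\end{proof}

Finally, let $W(p,q)f(x)=e^{ip(x+q/2)}f(x+q)$. For real $p,q$, Galilei invariance reads $T_rW(p,q)=W(p,q-2rp)T_r$. Hence, for real parameters,
\begin{equation}\label{eq:Galilei}
\begin{gathered}
 W(p,q)Q_r(f_1,f_2,f_3)=Q_r\big(W(p_1,q_1)f_1,W(p_2,q_2)f_2,W(p_3,q_3)f_3\big)\\
 \text{if}\quad p=p_1-p_2+p_3\quad\text{and}\quad q_j-2rp_j=q-2rp\ \text{ for }j=1,2,3.
\end{gathered}
\end{equation}
In particular $W(p,q)Q(f)=Q(W(p,q)f)$.

\section{The Exponential Decay}\label{sec:decay}

Throughout this section and the next, $f\ne0$ is as in Theorem \ref{thm:main}.

\subsection{Vanishing average dispersion}

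\begin{prop}\label{prop:zero}
In cases {\rm(ii)} and {\rm(iii)} one has $\alpha,\beta>0$.
\end{prop}

\begin{proof}
Let $X=L^2$ in case (ii) and $X=H^1$ in case (iii). By \eqref{eq:test} we have $\omega>0$, and after multiplying $f$ by a constant we may assume $\omega=1$. Let $\Pi$ be the orthogonal projection in $X$ onto the span of $e_0,\dots,e_n$. By Lemma \ref{lem:compact} we can fix $n$ so that $(1-\Pi)Q'(f)$ has norm less than one. The map
\[
 \Phi(h)=h-(1-\Pi)Q(h)
\]
is a continuous polynomial on the real Banach space $X$, and $\Phi'(f)$ is invertible. So $\Phi$, restricted to a neighborhood of $f$, has a real analytic inverse $\Psi$.

Let $f_t$ be either $W(t,0)f$ or $W(0,t)f$. This is a continuous curve in $X$ with $f_t=Q(f_t)$. Hence $\Phi(f_t)=\Pi f_t$, that is,
\[
 f_t=\Psi(\Pi f_t)\qquad\text{for small }|t|.
\]
The coordinates of $\Pi f_t$ have the form $\int e^{itx}\phi f\,dx$, respectively $\int e^{itk}\phi\hatt f\,dk$, where $\phi$ is a polynomial times a Gaussian. They are entire in $t$. Therefore $f_t$ is real analytic near $t=0$, and so is $\la f,f_t\ra$. The latter is the characteristic function of the measure $|f|^2dx$, respectively $|\hatt f|^2dk$. Its analyticity implies that the moments of order $2j$ exist and are at most $C^{j+1}(2j)!$. Summing the series of $\cosh$, we see that both measures have a finite exponential moment.
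\end{proof}

\subsection{Non-zero average dispersion: Fourier space}

Put $|g|_b=(2\pi)^{-1/2}\|e^{b|k|}\hatt g\|_1$ and $A=|f|_0$. For $b\ge0$ the norm $|\cdot|_b$ is submultiplicative, dominates $\|\cdot\|_\infty$, and is invariant under $T_r$ and complex conjugation. The Cauchy--Schwarz inequality with the weight $s^2+k^2$, optimized in $s$, gives
\begin{equation}\label{eq:A}
 A^2\le\|f\|\,\|f'\| .
\end{equation}

\begin{prop}\label{prop:Fourier}
Let $\dav\ne0$. Choose $K>0$ with $|\omega+\dav k^2|\ge28A^2$ for $|k|\ge K$, and put $b=(\log2)/K$. Then $|f|_b\le3A$ and $\|e^{b|k|}\hatt f\|\le3\|f\|$.
\end{prop}

\begin{proof}
For $0\le t\le b$ the weight $w(k)=e^{t\min(|k|,n)}$ is bounded, even and submultiplicative, and $w\le2$ on $[-K,K]$. Put $y(t)=(2\pi)^{-1/2}\|w\hatt f\|_1$. Using \eqref{eq:DM} for $|k|\ge K$ and Young's inequality, we get
\[
 y\le2A+\frac{y^3}{28A^2},\qquad\|w\hatt f\|\le2\|f\|+\frac{y^2}{28A^2}\|w\hatt f\| .
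\]
The first inequality excludes $y=3A$. As $y$ is continuous and $y(0)=A$, it follows that $y(b)<3A$. The second then gives $\|w\hatt f\|\le3\|f\|$. Now let $n\to\infty$.
\end{proof}

\subsection{Non-zero average dispersion: real space}

On analytic functions the free evolution is almost local, in the following sense.

\begin{lem}\label{lem:local}
For $b>0$ there is $C=C(b,\rho)$ such that, for $N\ge1$, $|r|\le2\rho$, $j=0,1,2$ and $y\in\R$,
\[
 |\partial_x^jT_rg(y)|\le CN^4\sup_{|x-y|\le CN}|g(x)|+Ce^{-N}|g|_b .
\]
\end{lem}

\begin{proof}
Let $M=2N/b$ and $\varphi(k)=\pi^{-1/2}\int_{-M}^Me^{-(k-l)^2}dl$. For every $c>0$, estimating the indicators of $\{|l|>M\}$ and $\{|l|\le M\}$ by $e^{c(|l|-M)}$ and $e^{c(M-|l|)}$ gives
\[
 0\le1-\varphi(k)\le C_ce^{c(|k|-M)},\qquad|\varphi(k+i\eta)|\le C_ce^{c(M-|k|)}\quad(|\eta|\le1).
\]
By the first bound with $c=b/2$, the contribution of $(1-\varphi)\hatt g$ is $\lesssim e^{-N}|g|_b$. The contribution of $\varphi\hatt g$ is $G*g(y)$, where
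\[
 G(x)=\frac1{2\pi}\int(ik)^je^{ikx-irk^2}\varphi(k)\,dk .
\]
Clearly $|G|\lesssim N^3$. Moving the contour to $\im k=\operatorname{sgn}x$ and using the second bound with $c=4\rho+1$, we also get $|G(x)|\lesssim e^{cM-|x|}$. It remains to split the convolution at distance $cM+N$.
\end{proof}

\begin{prop}\label{prop:real}
If $\dav\ne0$, then $\alpha>0$.
\end{prop}

\begin{proof}
Suppose that $|f(x)|\le\veps\le1/2$ for $|x|\ge R$, and put $N=5\log(1/\veps)$. For $0<m\le5$ write $F=\calO_m$ if
\[
 |F(x)|\le CN^C\veps^m\qquad\text{for }|x|\ge R+CN,
\]
with $C$ independent of $\veps$, of $R$, and of the parameters $r,s\in[-\rho,\rho]$ below. We claim that $f=\calO_{5/4}$.

Let $u_r=T_rf$ and $n_r=|u_r|^2u_r$. By Proposition \ref{prop:Fourier}, the norms $|f|_b$ and $|n_r|_b$ are uniformly bounded for some $b>0$. Lemma \ref{lem:local}, applied first to $f$ and then to $n_r$, gives
\begin{equation}\label{eq:orders}
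 u_r,\ u_r',\ u_r''=\calO_1,\qquad T_sn_r,\ T_sQ(f)=\calO_3 .
\end{equation}
If $\omega\dav>0$, then $\omega,\dav>0$ by \eqref{eq:test}, and $f=(2\kappa\dav)^{-1}e^{-\kappa|\cdot|}*Q(f)=\calO_3$.

For the other cases, fix a smooth non-decreasing function $\chi_0$ that equals $0$ for $x\le-1$ and $1$ for $x\ge1$, with $\chi_0'>0$ on $(-1,1)$. Let $\chi=\chi_0(\cdot-y)$. Differentiating $s\mapsto T_s(\chi u_{r-s}')$ shows that
\[
 T_r(\chi f')=\chi u_r'+i\int_0^rT_s\big(\chi''u_{r-s}'+2\chi'u_{r-s}''\big)\,ds .
\]
We pair \eqref{eq:DM} with $\chi f'$, take real parts and integrate by parts. This gives
\begin{equation}\label{eq:momentum}
 \frac12\int\chi'\big(\dav|f'|^2-\omega|f|^2\big)\,dx+\frac14\iint\chi'|u_r|^4\,dx\,\mu(dr)=E(y),
\end{equation}
where
\[
 E(y)=\re\int\!\!\int_0^r\big\la i(\chi''u_{r-s}'+2\chi'u_{r-s}''),T_{-s}n_r\big\ra\,ds\,\mu(dr).
\]
All $x$-integrals extend over $[y-1,y+1]$ only.

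Let $\omega\dav<0$. By \eqref{eq:orders}, both $E$ and the quartic term in \eqref{eq:momentum} are $\calO_4$ as functions of $y$. The quadratic term is definite, so Sobolev's inequality on $[y-\frac12,y+\frac12]$ gives $f=\calO_2$.

Let $\omega=0$, so that $\dav>0$ by \eqref{eq:test}. Now $u_s''=-T_sQ(f)/\dav=\calO_3$. Landau's inequality $\|u'\|_\infty^2\le4\|u\|_\infty\|u''\|_\infty$ on half-lines gives $u_s'=\calO_2$, and therefore $E=\calO_5$. Both terms on the left of \eqref{eq:momentum} are non-negative, so the quartic one is $\calO_5$. Moreover $u_r-f=i\int_0^ru_s''\,ds=\calO_3$, whence $u_r(x)=f(y)+\calO_2$ for $|x-y|\le1$. Since $\chi'dx\,\mu(dr)$ is a probability measure, the triangle inequality in $L^4$ gives $f=\calO_{5/4}$. This proves the claim.

Consequently there are $\veps_0,C>0$ such that
\[
 \sup_{|x|\ge R}|f|\le\veps\le\veps_0\quad\Longrightarrow\quad\sup_{|x|\ge R+C\log(1/\veps)}|f|\le\veps^{6/5}.
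\]
As $f\in H^1$, the hypothesis holds with $\veps=\veps_0$ for some $R_0$. Put $\veps_n=\veps_0^{(6/5)^n}$. By induction, $|f(x)|\le\veps_n$ for $|x|\ge R_0+5C\log(1/\veps_n)$. Hence $|f(x)|\lesssim e^{-|x|/(6C)}$.
\end{proof}

\subsection{Uniform bounds}\label{sec:uniform}

Propositions \ref{prop:zero}, \ref{prop:Fourier} and \ref{prop:real} show that $\alpha,\beta>0$ in all cases. In particular $f,\hatt f\in H^n$ for every $n$. The Gagliardo--Nirenberg inequality on a half-line,
\[
 |f(x)|\lesssim\|f\|_{L^2(x,\infty)}^{1-1/(2n)}\|f\|_{H^n}^{1/(2n)},
\]
and its mirror image give $|f(x)|\lesssim e^{-a|x|}$ for every $a<\alpha$. In the same way $|\hatt f(k)|\lesssim e^{-b|k|}$ for every $b<\beta$. This proves Theorem \ref{thm:main}.

\section{The Decay Rates}\label{sec:rates}

Let $\alpha_\pm=\sup\{a\ge0:e^{\pm ax}f\in L^2\}$, so that $\alpha=\min(\alpha_+,\alpha_-)$. By reflection it suffices to study $\alpha_+$. For $0<b<\beta$, the function $f$ is bounded and holomorphic in $|\im z|\le b$. For $0<a<\alpha_\pm$, the function $e^{\pm ax}f$ is bounded on $\R$, as in Section \ref{sec:uniform}. Apply the Phragm\'en--Lindel\"of principle to $f(z)\exp(\pm a(z+iz^2/(2b)))$ on $0\le\im z\le b$, and argue likewise below the axis. This yields
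\begin{equation}\label{eq:strip}
 |f(x+iy)|\lesssim e^{\mp a(1-|y|/b)x}\qquad(|y|\le b).
\end{equation}

The next lemma distributes an exponential weight unevenly over the three entries of $Q$.

\begin{lem}\label{lem:twist}
Let $a>0$ satisfy $2\rho a<\beta$ and $a/(2\alpha_+)+\rho a/\beta<1$. Then $e^{ax}Q(f)\in L^2$, and
\begin{equation}\label{eq:twist}
 e^{ax}Q(f)=\int Q_r(g_r,h_r,g_r)\,\mu(dr),\qquad g_r=W(-ia/2,ira)f,\quad h_r=f(\cdot-2ira).
\end{equation}
\end{lem}

\begin{proof}
For real $p$, \eqref{eq:Galilei} gives
\[
 e^{ipx}Q(f)=\int Q_r\big(W(p/2,-rp)f,\,W(0,-2r\ol p)f,\,W(p/2,-rp)f\big)\,\mu(dr).
\]
By \eqref{eq:strip} and Cauchy's estimates, $W(p,q)f$ is a holomorphic $H^1$-valued function on the set where
\[
 \theta:=1-|\im q|/\beta>0\quad\text{and}\quad-\theta\alpha_-<-\im p<\theta\alpha_+ .
\]
Since $Q_r$ is antilinear in its second entry, the integral is a holomorphic $L^2$-valued function of $p$ near the strip $-a\le\im p\le0$. After pairing with a function in $C_0^\infty$, the left side is entire. Thus the identity persists at $p=-ia$.
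\end{proof}

\begin{prop}\label{prop:dichotomy}
If $\alpha_+<\beta/(2\rho)$, then $\omega,\dav>0$ and $e^{\kappa x}f(x)$ has a non-zero finite limit as $x\to\infty$.
\end{prop}

\begin{proof}
The hypotheses of Lemma \ref{lem:twist} hold for $a=\alpha_+$, hence for some $a>\alpha_+$. So $e^{ax}Q(f)\in L^2$, which rules out $\dav=0$. If $\omega,\dav>0$, convolution with $e^{-\kappa|\cdot|}$ shows $\alpha_+\ge\min(a,\kappa)$, and therefore $a>\kappa$.

Let $\sigma$ solve $\dav\sigma''=\omega\sigma$ with $\sigma(0)=0$ and $\sigma'(0)=1$. In every case $e^{-at}\sigma(t)\in L^2(0,\infty)$. Hence
\[
 F(x)=\frac1{\dav}\int_x^\infty\sigma(y-x)\,Q(f)(y)\,dy=O(e^{-ax}).
\]
The function $f+F$ solves the homogeneous equation $\dav v''=\omega v$ and tends to zero at $+\infty$. It does not vanish identically, because $a>\alpha_+$. This forces $\omega\dav>0$ and $f+F=ce^{-\kappa x}$ with $c\ne0$.
\end{proof}

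\begin{proof}[Proof of Theorem \ref{thm:rates}]
Part a) follows from Proposition \ref{prop:dichotomy}. For b) put $\lambda=\|f\|^2/\dav$. From $\calQ(f)\le A^2\|f\|^2$, \eqref{eq:test} and \eqref{eq:A} we get $\omega\le A^2\le\dav\lambda^2$, and in particular $\kappa\le\lambda$. Proposition \ref{prop:Fourier} applies with $K=\sqrt{28}\,\lambda$, so
\[
 \beta\ge b=\frac{\log2}{\sqrt{28}\,\lambda}>\frac1{8\lambda}.
\]

Now let $64\rho\lambda^2\le1$. By Proposition \ref{prop:dichotomy} it suffices to exclude $\alpha_+\ge\beta/(2\rho)$. Assume this inequality and take $a=4\lambda$. Then $2\rho a<b$ and $a<\alpha_+$, so $v=e^{ax}f\in L^2$ and Lemma \ref{lem:twist} applies. With $f^*(z)=\ol{f(\ol z)}$, a shift of the contour by $ira$ gives
\[
 \|g_r\|^2=\int e^{ax}f(x+ira)f^*(x-ira)\,dx=e^{ira^2}\int f(x+2ira)\,\ol{v(x)}\,dx\le3\|f\|\,\|v\| .
\]
The shift is allowed because, by \eqref{eq:strip}, the integrand between the two lines is $\lesssim e^{ax-a_1\max(x,0)}$ for any $a_1\in(a,\alpha_+)$. Also $\|T_rh_r\|_\infty\le|f|_b\le3A$. By \eqref{eq:twist}, the Fourier transform of $e^{ax}Q(f)$ is therefore bounded by $9(2\pi)^{-1/2}A\|f\|\,\|v\|$.

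On the other hand, $\dav(\kappa^2-(\partial_x-a)^2)v=e^{ax}Q(f)$, and
\[
 |\kappa^2-(ik-a)^2|\ge k^2+(a-\kappa)^2\ge k^2+(3\lambda)^2 .
\]
Since $\int(k^2+c^2)^{-2}dk=\pi/(2c^3)$ and $A\|f\|\le\dav\lambda^{3/2}$, Plancherel's theorem gives
\[
 \|v\|\le\frac92\,\frac{A\|f\|}{\dav(3\lambda)^{3/2}}\,\|v\|\le\frac{\sqrt3}2\,\|v\| .
\]
This contradicts $f\ne0$.
\end{proof}

\section{Profiles with Finite and Infinite Rates}\label{sec:examples}

We specify profiles through densities. Let $\psi$ be an even probability density supported in $[-1,1]$, positive and $C^1$ for $0<|r|<1$. Take $L=2$ and define $D$ by
\begin{equation}\label{eq:profile}
 \int_{-1}^{D(s)-1}\psi(r)\,dr=s,\qquad D(2-s)=D(s)\qquad(0\le s\le1).
\end{equation}
Then $d_0=D'=\pm1/\psi(D-1)$ is a dispersion profile with $\mu(dr)=\psi(r-1)\,dr$. A function $f$ solves \eqref{eq:DM} if and only if $v=T_1f$ solves the \emph{centered equation}, in which $\mu$ is replaced by $\psi\,dr$. If $\psi$ is decreasing and bounded away from zero on $(0,1)$, with $\psi(0+)=\infty$, then $d_0$ is bounded and piecewise $W^{1,1}$, and vanishes only at $s=\frac12$ and $s=\frac32$.

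With $m(t)=\int e^{irt}\psi(r)\,dr$, $g=\hatt v$ and $k_2=k_1+k_3-k$, the centered equation reads
\begin{equation}\label{eq:Fourier}
 (\omega+\dav k^2)g(k)=\frac1{2\pi}\iint m\big(2(k_1-k_2)(k_3-k_2)\big)\,g(k_1)\ol{g(k_2)}g(k_3)\,dk_1dk_3 .
\end{equation}

A \emph{ground state} is a minimizer of $H_{\dav}(v)=\frac12\dav\|v'\|^2-\frac14\calQ(v)$ subject to $\|v\|=1$. We use the following special case of \cite[Theorems 1.2 and 1.4]{CHL}. If $\psi$ has compact support and lies in $L^p$ for some $p>2$, then ground states exist for every $\dav\ge0$, and they solve the equation with some $\omega>0$. Moreover, every minimizing sequence for $H_0$ is relatively compact in $L^2$ up to translations in real and Fourier space.

\begin{proof}[Proof of Theorem \ref{thm:examples} b)]
Let $\psi=c(|r|^{-1/5}-1+\eta)$ on $[-1,1]$, with $\eta>0$. Then $\psi\in L^4$, so Assumption \ref{ass} holds. For $t>0$,
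\[
 \int_0^1(r^{-1/5}-1)\cos(rt)\,dr=\frac15\,t^{-4/5}\int_0^ts^{-6/5}\sin s\,ds\gtrsim(1+t)^{-4/5}.
\]
Indeed, the last integral is positive and has a positive limit because $s^{-6/5}$ is decreasing, and the left side equals $\frac14$ at $t=0$. We can thus fix $\eta$ so small that $m(t)\gtrsim(1+|t|)^{-1}$. As $m>0$, replacing $\hatt v$ by $|\hatt v|$ does not increase $H_{\dav}$. So for each $\dav\ge0$ we can choose a ground state $v$ of the centered problem with $g=\hatt v\ge0$. Put $f=T_{-1}v$ and $B=\sup\{b:\int e^{bk}g\,dk<\infty\}$.

We have $0<\beta\le B$. We also have $2\alpha\le B$. Indeed, the explicit kernel of $T_1$ shows that $v$ is holomorphic in $|\im z|<2\alpha$, while by the Pringsheim--Landau theorem the Laplace transform of a non-negative function is singular at its abscissa of convergence. It remains to bound $B$.

Choose compact intervals $I_0$ and $J$ with $\delta=\min I_0-\max J>0$, over each of which $g$ has positive integral. Put $I_{n+1}=I_n+I_n-J$ and $a_n=\int_{I_n}g$. Then $\min I_n=\max J+2^n\delta$, and $|k|\lesssim2^n$ on $I_n$. Integrate \eqref{eq:Fourier} over $I_{n+1}$ and keep only $k_1,k_3\in I_n$ and $k_2\in J$. Using $\omega+\dav k^2\lesssim1+k^2$, we obtain
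\[
 a_{n+1}\ge c\,16^{-n}a_n^2
\]
with some $c>0$. Hence $2^{-n}\log a_n\ge-C$ for all $n$, and $B\le C/\delta$.

Now let $\dav\to0$ along a sequence. Since $H^1$ is dense in $L^2$, we have $\inf H_{\dav}\to\inf H_0<0$. So the ground states form a minimizing sequence for $H_0$, $\dav\|v'\|^2\to0$, and $\omega$ has a positive limit by \eqref{eq:test}. In particular $\kappa\to\infty$. Along a subsequence, suitable translates $g(\cdot+k_*)$ converge in $L^2$ to a non-zero limit, and $\dav k_*^2$ is bounded because $\dav\|v'\|^2$ is. The translates solve \eqref{eq:Fourier} with the factor $\omega+\dav(k+k_*)^2\lesssim1+k^2$ on the left, and have the same $B$. If $I_0$ and $J$ are chosen for the limit, all constants in the previous paragraph are eventually uniform. Thus every such sequence has a subsequence on which $B$ is bounded, which proves $\limsup_{\dav\downarrow0}B<\infty$.
\end{proof}

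\begin{proof}[Proof of Theorem \ref{thm:examples} c)]
Let $\psi=c\exp(-(1-r^2)^{-2})$ on $(-1,1)$. This function is of Gevrey class $\frac32$, so $|m(t)|\lesssim e^{-c'|t|^{2/3}}$ for some $c'>0$. Let $f\ne0$ be a weak solution. Then $g\in L^1$ by Theorem \ref{thm:main}, and $|\omega+\dav k^2|\gtrsim1$ for large $|k|$.

Fix any $b>0$ and let $w(k)=e^{b\min(|k|,n)}$. By symmetry we may restrict \eqref{eq:Fourier} to $|k_3-k_2|\le|k_1-k_2|$, at the cost of a factor $2$. With $\tau=|(k_1-k_2)(k_3-k_2)|^{1/2}$ we then have $w(k)\le w(k_1)e^{b\tau}$ and $e^{b\tau}|m(\pm2\tau^2)|\lesssim e^{-\tau}$. Hence, uniformly in $n$,
\[
 \int w|g|\le C_b+C_b\int\Theta\,w|g|,\qquad\Theta(k_1)=\iint e^{-\tau}|g(k_2)||g(k_3)|\,dk_2dk_3 .
\]
The function $\Theta$ is bounded and tends to zero at infinity, by dominated convergence. So the contribution of large $|k_1|$ can be absorbed on the left. Letting $n\to\infty$ gives $e^{b|k|}g\in L^1$. As $g$ is bounded and $b$ is arbitrary, $\beta=\infty$. Theorem \ref{thm:rates} a) gives $\alpha\ge\kappa$.
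\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:examples} a)}

We superpose infinitely many rescaled copies of an explicit non-degenerate solution.

\subsection*{The building block}
Let $\psi_*(r)=\sqrt{8/\pi}\,(1+4r^2)^{-1/2}$ and $Y=L^4(\R^2,\psi_*dr\,dx)$. Since $\psi_*\in L^2$, Lemma \ref{lem:bounded} shows that $Sv(r,x)=T_rv(x)$ defines a bounded operator $S:L^2\to Y$. The nonlinearity belonging to $\psi_*dr$ is $Q_*(v)=S^*(|Sv|^2Sv)$. Up to a constant it is that of the cubic resonant equation for the harmonic oscillator, which has the Hermite functions as stationary waves, see \cite{Fe}. Indeed, with $\gamma=(1+4r^2)^{1/2}$ and $\theta=\arctan2r$,
\[
 T_re_n(x)=\gamma^{-1/2}e^{irx^2/\gamma^2}e^{-i(n+1/2)\theta}e_n(x/\gamma).
\]
Integrating in $\theta$ and using parity, one finds that $\la e_j,Q_*(e_k,e_l,e_n)\ra$ equals $\sqrt{2\pi}\int e_je_ke_le_n$ if $j+l=k+n$, and vanishes otherwise. Mehler's formula gives $\sqrt{2\pi}\int e_0^2e_n^2=4^{-n}\binom{2n}n$. Hence $Q_*(e_0)=e_0$. On real even functions, $1-Q_*'(e_0)$ is diagonal in the Hermite basis, with eigenvalue $-2$ for $n=0$ and eigenvalues $1-2\cdot4^{-n}\binom{2n}n\ge\frac14$ for $n=2,4,\dots$. So it is invertible there.

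Let $Y_0$ be the real subspace of those $z\in Y$ with $z(r,-x)=z(r,x)=\ol{z(-r,x)}$. On $Y_0$ the map $G(z)=z-SS^*(|z|^2z)$ vanishes at $z_*=Se_0$. Its derivative there is $1-S\Lambda$, where $\Lambda w=S^*(2|z_*|^2w+z_*^2\ol w)$ maps $Y_0$ to real even functions. Since $1-\Lambda S=1-Q_*'(e_0)$ is invertible, so is $G'(z_*)$.

\subsection*{Separation of scales}
Given a small $\delta>0$, choose $\ell_j>0$, $j\ge1$, with
\[
 \ell_1\le\delta,\qquad\ell_{j+1}\le\delta\ell_j,\qquad\ell_j\le e^{-j^2},\qquad\vartheta(\ell_j)\ge4^j .
\]
Let $U_jv(x)=\ell_j^{-1/4}v(\ell_j^{-1/2}x)$, so that $U_jT_r=T_{\ell_jr}U_j$. Let $\chi_j$ be the indicator function of $\{|r|\le1/\ell_j\}$. As operators from $Y^*=L^{4/3}(\R^2,\psi_*dr\,dx)$ to $Y$,
\begin{equation}\label{eq:small}
 \|SS^*(1-\chi_j)\|\lesssim\delta^{1/8},\qquad\|SU_j^*U_iS^*\|\lesssim\delta^{|i-j|/16}.
\end{equation}
The first bound follows from Lemma \ref{lem:bounded}, since $[(1-\chi_j)\psi_*dr]\le\|(1-\chi_j)\psi_*\|\lesssim\ell_j^{1/2}$. For the second we may assume $j>i$, by duality. Take $F_1,F_2$ of norm one in $Y^*$ and put $\phi_l(r)=\|F_l(r,\cdot)\|_{4/3}\,\psi_*(r)$. By H\"older's inequality, $\|\phi_1\|_{16/15}\le\|\psi_*\|_{4/3}^{1/4}$ and $\|\phi_2\|_{16/13}\le\|\psi_*\|_4^{1/4}$. The dispersive estimate and the Hardy--Littlewood--Sobolev inequality with these exponents give
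\[
 |\la U_jS^*F_1,U_iS^*F_2\ra|\lesssim(\ell_i\ell_j)^{1/8}\iint\frac{\phi_1(r)\phi_2(s)}{|\ell_jr-\ell_is|^{1/4}}\,dr\,ds\lesssim(\ell_j/\ell_i)^{1/16}.
\]

In $\ell^\infty(\mathbb N;Y_0)$ consider the system
\begin{equation}\label{eq:system}
 z_j=\sum_{i\ge1}2^{j-i}SU_j^*U_iS^*\big(\chi_i|z_i|^2z_i\big),\qquad j\ge1 .
\end{equation}
By \eqref{eq:small} it has the form $G(z_j)=E_j(z)$, where $E$ comes from a real trilinear map of norm $O(\delta^{1/16})$ on this space. Since $G'(z_*)$ is invertible, for small $\delta$ the contraction principle gives a solution with $\|z_j-z_*\|_Y\le\frac12\|z_*\|_Y$ for all $j$.

\subsection*{The profile and the solution}
Put $\psi_j(r)=\ell_j^{-1/2}\psi_*(r/\ell_j)$ and
\[
 \widetilde\psi=\id_{[-1,1]}\sum_{j\ge1}4^j\psi_j,\qquad v=\sum_{j\ge1}2^{-j}U_jS^*\big(\chi_j|z_j|^2z_j\big)\in L^2 .
\]
Then \eqref{eq:system} says that $SU_j^*v=2^{-j}z_j$. Let $\calQ_j$ be the functional belonging to $\id_{[-1,1]}\psi_j\,dr$. Rescaling gives
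\[
 \calQ_j(v)\lesssim16^{-j},\qquad\calQ_j(g,v,v,v)=8^{-j}\big\la g,U_jS^*(\chi_j|z_j|^2z_j)\big\ra .
\]
Multiplying by $4^j$ and summing, we see that $v$ is a weak solution for the measure $\widetilde\psi\,dr$, with $\dav=0$ and $\omega=1$.

From $\|\psi_j\|\lesssim1$ and $\|\psi_j\|_{4/3}\lesssim\ell_j^{1/4}$ we get
\[
 \int_I\psi_j\lesssim|I|^{1/2}\min\big\{1,(\ell_j/|I|)^{1/4}\big\}.
\]
If $\ell_{n+1}<|I|\le\ell_n$, where $\ell_0=\infty$, summation gives $\int_I\widetilde\psi\lesssim4^n|I|^{1/2}\le|I|^{1/2}\vartheta(|I|)$. In particular $\widetilde\psi$ is integrable. It is even, it is $C^1$, positive and decreasing on $(0,1]$, and $\widetilde\psi(0+)=\infty$. Let $\omega=1/\int\widetilde\psi$ and $\psi=\omega\widetilde\psi$. Then \eqref{eq:profile} defines a profile with the stated properties, and $f=T_{-1}v$ is a weak solution of \eqref{eq:DM} for this profile and this $\omega$.

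\subsection*{Absence of decay}
Since $z_j$ is close to $z_*$, for large $j$ we have
\begin{equation}\label{eq:lower}
 \Big(\int_{|r|\le1/2}\|T_rv\|_4^4\,\psi_j(r)\,dr\Big)^{1/4}\gtrsim2^{-j}.
\end{equation}
Suppose that $|k|^s\hatt f\in L^2$ or $|x|^sf\in L^2$ for some $s>0$. Cut off $\hatt f$ at $|k|=N$, respectively $f$ at $|x|=N$. This splits $v=v_1+v_2$ with $\|v_2\|\lesssim N^{-s}$ and $\|T_rv_1\|_4\lesssim N^{1/4}$ for $|r|\le\frac12$. The last bound is Bernstein's inequality in the first case, and follows from the dispersive estimate for $T_{1+r}$ in the second. By Lemma \ref{lem:bounded}, the left side of \eqref{eq:lower} is then $\lesssim N^{-s}+N^{1/4}\ell_j^{1/16}$. Taking $N=\ell_j^{-1/8}$ gives $2^{-j}\lesssim\ell_j^{s/8}+\ell_j^{1/32}$, which contradicts $\ell_j\le e^{-j^2}$. \qed

\end{document}
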